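\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\p}{{\mathbb P}}
\newcommand{\e}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathrm d}}
\newcommand{\n}{{(n)}}
\newcommand{\up}{\uparrow}
\newcommand{\err}{{\mathcal E}_n}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\cip}{\stackrel{\p}{\to}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Recovering the Brownian part: a short proof]{Recovering the Brownian part of a L\'evy process: a short proof of the rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gonz\'alez C\'azares and Ivanovs showed that independent normal increments, arranged in the order of the increments of a L\'evy process, reproduce its Brownian part up to a linear drift. They bounded the rate from both sides in terms of the activity of small jumps. We give a short and elementary proof of their theorem. The upper bound comes from the fact that sorting is a contraction, and the lower bound from counting disjoint pairs of increments whose order is reversed by the jumps. The proof also gives a mean-square bound for every sample size, without moment assumptions.
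\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a L\'evy process with a non-zero Gaussian part, so that
\[
X_t=Y_t+\sigma W_t,\qquad t\in[0,1],
\]
for some $\sigma>0$, a standard Brownian motion $W$ and an independent L\'evy process $Y$ without Gaussian part. Gonz\'alez C\'azares and Ivanovs~\cite{GI} discovered that the bridge $W_t-tW_1$ can be recovered, as $n\to\infty$, from the ranks of the increments $\Delta_i^nX=X_{i/n}-X_{(i-1)/n}$, $i=1,\ldots,n$. This note gives a new proof of their main theorem, covering both the rate of convergence and its sharpness.

\subsection{The reordering method}
Take a standard Brownian motion $W'$ independent of $(W,Y)$. If $\Delta_i^nX$ is the $k$th smallest of the $n$ increments of $X$, let $w_i$ be the $k$th smallest of the $n$ increments of $W'$. Ties have probability zero. The approximation and its error are
\[
W^\n_t=\sum_{i\le nt}w_i,\qquad
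D_t=W_t-W^\n_t-(W_1-W^\n_1)t,\qquad
\err=\sup_{t\in[0,1]}|D_t|.
\]
In particular, $W_1^\n=W_1'$.

Our analysis rests on two observations. First, the vector $(w_i)$ approximates the increments of $W$ as well as \emph{any} vector with the same ordering does, up to a factor~$2$ and a purely Gaussian term. To bound the error from above we therefore need just one good competitor, and shifting and clipping the increments of $X$ provides it. Second, if two increments of $W$ are ordered the other way round by $X$, then the errors at these two places differ by at least the gap between the two increments. Disjoint pairs are reversed independently, so the lower bound reduces to a binomial count.

\subsection{Earlier work}
The proof in~\cite{GI} passes to sums of squares by a functional limit theorem for exchangeable increments~\cite[Thm~3.13]{Kal}. It then combines a limit theorem for the normal quantile process~\cite[Thm~4.6]{BGU}, a permutation inequality proved by an analysis of cycles~\cite[Lem.~8]{GI}, and several small-time estimates for $Y$~\cite[Lem.~9, 11--13]{GI}. Sharpness is obtained by locating the large increments among the extreme order statistics. We keep three ideas from that paper: the use of exchangeability, truncation at the level $\sqrt{\log n/n}$, and counting the increments disturbed by jumps. None of the results just listed is used.

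Borovkov~\cite{Bor} proved that the convergence persists when normal quantiles replace the sorted increments of $W'$. His argument takes the effect of the jumps from~\cite{GI} and the Gaussian estimate from~\cite{BF}. Fomichov, Gonz\'alez C\'azares and Ivanovs~\cite{FGI} used reordering for a different purpose, namely to approximate $X$ itself by a Brownian motion. They interpret it as the monotone coupling of two empirical measures, and they control partial sums by Garsia's inequality. We follow them on both points. The classical facts about sorting, normal order statistics and exchangeable sums that we need are credited and proved in \S\ref{sec:prep}.

\section{The main results: rates of convergence}

Let $\Pi$ be the L\'evy measure of $X$ and put $\ov\Pi(r)=\Pi(\R\setminus(-r,r))$ for $r>0$. The rate is expressed through the Blumenthal--Getoor index and a lower companion of it:
\[
\beta^*=\inf\Big\{p\ge0:\int_{(-1,1)}|r|^p\,\Pi(\D r)<\infty\Big\},\qquad
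\beta_*=\inf\Big\{p\ge0:\liminf_{r\downarrow0}r^p\,\ov\Pi(r)=0\Big\}.
\]

\begin{theorem}[{\cite[Thm~1]{GI}}]\label{thm:main}
The limit
\begin{equation}\label{eq:main}
n^{(2-p)/4}\,\err\cip0
\end{equation}
holds for every $p\in(\beta^*,2]\cup\{2\}$ and fails for every $p\in[0,\beta_*)\cup\{0\}$.
\end{theorem}

Dividing $X$ by $\sigma$ changes neither $\err$ nor the two indices, so we take $\sigma=1$ from now on. We also assume $n\ge2$, and write $C$ for absolute constants that may change from line to line. The theorem will be read off from the following bounds.

\begin{prop}\label{prop:bounds}
Let $a_n=\sqrt{\log n/n}$.
\begin{itemize}
\item[\normalfont(a)] For every $n\ge2$,
\[
\e\,\err^2\le C\Big(a_n^2+\int_\R(r^2\wedge a_n^2)\,\Pi(\D r)\Big).
\]
\item[\normalfont(b)] There is an absolute constant $c>0$ such that, if $\Pi(\R)=\infty$, then
\[
\liminf_{n\to\infty}\p\Big(n\,\err^2\ge c\,\ov\Pi\big(2/\sqrt n\big)\Big)\ge\frac1{12}.
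\]
\end{itemize}
\end{prop}

Part (a) shows in addition that the convergence in Theorem~\ref{thm:main} takes place in $L^2$, however heavy the tails of $X$ are. Both halves of the theorem also carry over to Borovkov's version of the method, see \S\ref{sec:quantiles}.

\section{Proofs}

Write $x,y,z\in\R^n$ for the vectors of increments of $X,Y,W$, so that $x=y+z$. For $v\in\R^n$, let $\|v\|$ be its Euclidean norm and $v^\up$ its non-decreasing rearrangement. The error process has increments
\begin{equation}\label{eq:xi}
\xi_i=\Delta_i^nD=z_i-w_i-\frac1n\sum_{j\le n}(z_j-w_j),\qquad i=1,\ldots,n.
\end{equation}
They sum to zero and satisfy $\|\xi\|\le\|z-w\|$. They are also exchangeable, because permuting the i.i.d.\ pairs $(y_i,z_i)$ with $W'$ held fixed permutes the $\xi_i$ in the same way. We denote the standard normal density and distribution function by $\varphi$ and $\Phi$, and recall the tail bound
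\begin{equation}\label{eq:tail}
\Phi(-|s|)\le\tfrac12e^{-s^2/2},\qquad s\in\R.
\end{equation}

\subsection{Preparatory results}\label{sec:prep}
We begin with the comparison principle. The contraction property behind it is the optimality of the monotone coupling on the line, see e.g.~\cite{BL}.

\begin{lemma}\label{lem:sort}
Let $u,w,z\in\R^n$, and suppose that one permutation sorts both $u$ and $w$. Then
\[
\|z-w\|\le2\|z-u\|+\|z^\up-w^\up\|.
\]
\end{lemma}

\begin{proof}
The rearrangement inequality $\langle u^\up,z^\up\rangle\ge\langle u,z\rangle$ gives $\|u^\up-z^\up\|\le\|u-z\|$. Hence
\[
\|u-w\|=\|u^\up-w^\up\|\le\|u-z\|+\|z^\up-w^\up\|,
\]
and the triangle inequality finishes the proof.
\end{proof}

The next estimate uses R\'enyi's representation of exponential order statistics~\cite{Ren}, a standard route to variance bounds~\cite{BT}. The true order is $\log\log n$, see~\cite{BL,BF}, but the error between grid points costs a factor $\log n$ in any case.

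\begin{lemma}\label{lem:normal}
If $Z$ and $V$ are independent standard normal vectors in $\R^n$, then $\e\|Z^\up-V^\up\|^2\le C\log n$.
\end{lemma}

\begin{proof}
Let $g=-\log\Phi$. By~\eqref{eq:tail}, the derivative of $g(-s)-g(s)$ is at least $\varphi(s)/\Phi(-|s|)\ge\sqrt{2/\pi}$. Therefore
\begin{equation}\label{eq:lip}
(s-t)^2\le\pi\big(g(s)-g(t)\big)^2+\pi\big(g(-s)-g(-t)\big)^2,\qquad s,t\in\R.
\end{equation}
The variable $g(Z^\up_k)$ is the $k$th largest of $n$ independent standard exponentials. By lack of memory it has the law of $\sum_{j=k}^n\eta_j/j$, with $\eta_j$ independent standard exponentials. Put $s=Z_k^\up$ and $t=V_k^\up$ in~\eqref{eq:lip}, sum over $k$ and take expectations. By symmetry the two terms on the right contribute equally, so
\[
\e\|Z^\up-V^\up\|^2\le4\pi\sum_{k=1}^n\Var g(Z_k^\up)
=4\pi\sum_{k=1}^n\sum_{j=k}^n\frac1{j^2}=4\pi\sum_{j=1}^n\frac1j.\qedhere
\]
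\end{proof}

The last lemma links partial sums to sums of squares. Part (a) is Garsia's inequality~\cite{Gar}, proved by the usual martingale for sampling without replacement, see~\cite{Ser,PS}. Part (b) is a simple instance of the classical comparison between random permutations and random signs, see e.g.~\cite{Lev}.

\begin{lemma}\label{lem:exch}
Let $\xi_1,\ldots,\xi_n$ be exchangeable and square integrable, with partial sums $S_k$ and $S_n=0$. Put $S=\max_k|S_k|$, $m=\lfloor n/2\rfloor$ and $Q=\sum_{i\le m}(\xi_i-\xi_{m+i})^2$. Then
\[
\text{\normalfont(a)}\quad\e S^2\le36\,\e\|\xi\|^2,\qquad\qquad
\text{\normalfont(b)}\quad\p(S^2\ge Q/18)\ge1/12.
\]
\end{lemma}

\begin{proof}
Part (a). From $\e(\xi_1S_n)=0$ we get $\e(\xi_1\xi_2)\le0$, and so $\e S_m^2\le m\,\e\xi_1^2\le\e\|\xi\|^2/2$. By exchangeability, $S_k/k=\e(\xi_1\mid S_k,\ldots,S_n)$ is a reverse martingale. Doob's inequality and $n/m\le3$ give
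\[
\e\max_{k\ge m}S_k^2\le4(n/m)^2\,\e S_m^2\le18\,\e\|\xi\|^2.
\]
Reversing the order of the $\xi_i$ turns $S_k$ into $-S_{n-k}$, so the same bound holds for the maximum over $k\le m$.

Part (b). Let $d_i=\xi_i-\xi_{m+i}$ and $T=\sum_{i\le m}d_i=2S_m-S_{2m}$, so that $|T|\le3S$. Swapping $\xi_i$ and $\xi_{m+i}$ changes the sign of $d_i$ alone. Thus, given $|d_1|,\ldots,|d_m|$, the terms of $T$ have independent symmetric signs, and $T^2$ has conditional mean $Q$ and conditional second moment at most $3Q^2$. The Paley--Zygmund inequality, $\p(U\ge\e U/2)\ge(\e U)^2/(4\,\e U^2)$ for $U\ge0$, shows that $T^2\ge Q/2$ with conditional probability at least $1/12$. (This is trivial when $Q=0$.)
\end{proof}

\subsection{Proofs of the main results}
Below, $S$, $m$ and $Q$ are the quantities of Lemma~\ref{lem:exch} for the increments~\eqref{eq:xi}. In particular, $S=\max_k|D_{k/n}|$.

\begin{proof}[Proof of Proposition~\ref{prop:bounds}(a)]
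Let $\omega=\max_{0\le k<n}\sup_{0\le t\le1/n}|W_{k/n+t}-W_{k/n}|$. The reflection principle and~\eqref{eq:tail} give $\p(n\omega^2>s)\le1\wedge2ne^{-s/2}$, which integrates to $\e\omega^2\le Ca_n^2$. Since $\err\le S+\omega+|W_1-W_1'|/n$, Lemma~\ref{lem:exch}(a) yields
\begin{equation}\label{eq:reduce}
\e\,\err^2\le C\big(a_n^2+\e\|z-w\|^2\big).
\end{equation}

Write the L\'evy--It\^o decomposition at level $a_n$ as $Y_t=b_nt+M_t+J_t$. Here $M$ is the compensated sum of the jumps of modulus less than $a_n$, and $J$ is the sum of the remaining jumps. The number $K$ of the latter on $[0,1]$ has mean $\ov\Pi(a_n)$ and is independent of $W$. Our competitor is
\[
u_i=\text{the point of $[-\omega,\omega]$ nearest to $x_i-b_n/n$},\qquad i=1,\ldots,n.
\]
Since $z_i\in[-\omega,\omega]$, we always have $|z_i-u_i|\le2\omega$, and we have $|z_i-u_i|\le|\Delta_i^nM|$ whenever $\Delta_i^nJ=0$. Hence
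\[
\e\|z-u\|^2\le\sum_{i\le n}\e(\Delta_i^nM)^2+4\,\e(\omega^2K)
\le\int_{|r|<a_n}r^2\,\Pi(\D r)+Ca_n^2\,\ov\Pi(a_n).
\]
The permutation that sorts $x$ also sorts $u$ and $w$. Moreover, $\sqrt n\,z^\up$ and $\sqrt n\,w^\up$ are two independent sorted standard normal samples. Lemmas~\ref{lem:sort} and~\ref{lem:normal} thus give $\e\|z-w\|^2\le8\,\e\|z-u\|^2+Ca_n^2$, and the claim follows from~\eqref{eq:reduce}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bounds}(b)]
Put $h=1/\sqrt n$, and write $\tilde v_i=v_i-v_{m+i}$ for $v\in\R^n$ and $i\le m$. Call the index $i$ \emph{reversed} if
\[
h\le|\tilde z_i|<2h\le|\tilde y_i|\qquad\text{and}\qquad\tilde y_i\tilde z_i<0.
\]
In that case $\tilde x_i=\tilde y_i+\tilde z_i$ has the sign opposite to that of $\tilde z_i$. So does $\tilde w_i$, because $w$ is ordered like $x$. Thus $|\tilde\xi_i|=|\tilde z_i-\tilde w_i|\ge h$, and $Q\ge N/n$, where $N$ is the number of reversed indices. As $\err\ge S$, Lemma~\ref{lem:exch}(b) gives
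\begin{equation}\label{eq:count}
\p\big(n\,\err^2\ge N/18\big)\ge1/12.
\end{equation}

The pairs $(\tilde y_i,\tilde z_i)$ are i.i.d., so $N$ is binomial. Since $\tilde z_1$ is centred normal with variance $2h^2$ and independent of $\tilde y_1$,
\[
\e N=c_0\,m\,\p(|\tilde y_1|\ge2h),\qquad c_0=\Phi(\sqrt2)-\Phi(1/\sqrt2).
\]
Now $\tilde y_1$ is distributed as the difference of two independent copies of $Y$ at time $1/n$. This difference is a symmetric L\'evy process. The number of its jumps of modulus at least $2h$ on $[0,1/n]$ is Poisson with mean
\[
\lambda=2h^2\,\ov\Pi(2h)\le2\int_\R(r^2\wedge h^2)\,\Pi(\D r)\to0.
\]
Given that there is exactly one such jump, it is symmetric and independent of the rest of the increment. With probability at least $1/2$ the two do not have opposite signs, and then their sum has modulus at least $2h$. Therefore $\p(|\tilde y_1|\ge2h)\ge\lambda e^{-\lambda}/2$, and
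\[
\e N\ge\big(c_0/2+o(1)\big)\,\ov\Pi(2h)\to\infty.
\]
As $\Var N\le\e N$, Chebyshev's inequality shows that $N\ge c_0\ov\Pi(2h)/3$ with probability tending to one. Together with~\eqref{eq:count}, this proves the claim with $c=c_0/54$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bound in Proposition~\ref{prop:bounds}(a) tends to zero by dominated convergence, which settles $p=2$. For $p\in(\beta^*,2]$ choose $q\in(\beta^*,p)$. Since $a_n\le1$, we have $r^2\wedge a_n^2\le a_n^{2-q}(|r|^q\wedge1)$, and the last factor is $\Pi$-integrable. Thus $\e\,\err^2=O(a_n^{2-q})=o(n^{-(2-p)/2})$, which implies~\eqref{eq:main}.

For $p\in(0,\beta_*)$, the definition of $\beta_*$ provides $\delta>0$ such that $\ov\Pi(2/\sqrt n)\ge\delta n^{p/2}$ for all large $n$. In particular $\Pi(\R)=\infty$, and Proposition~\ref{prop:bounds}(b) gives
\[
\liminf_{n\to\infty}\p\big(n^{(2-p)/2}\,\err^2\ge c\delta\big)\ge1/12,
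\]
so~\eqref{eq:main} fails. It fails for $p=0$ too: since $W^\n_{1/(2n)}=0$, the variable
\[
\sqrt n\,D_{1/(2n)}=\sqrt n\,W_{1/(2n)}-\frac{W_1-W_1'}{2\sqrt n}
\]
converges in law to a centred normal with variance $1/2$.
\end{proof}

\subsection{Extension to normal quantiles}\label{sec:quantiles}
In~\cite{Bor}, the $k$th smallest increment of $W'$ is replaced by $t_k/\sqrt n$, where $t_k=\Phi^{-1}(k/(n+1))$. The number $g(t_k)=\log((n+1)/k)$ is within $1/k$ of $\e g(Z_k^\up)=\sum_{j=k}^n1/j$, and $t_{n+1-k}=-t_k$. Hence~\eqref{eq:lip} gives
\[
\e\sum_{k\le n}(Z_k^\up-t_k)^2\le2\pi\sum_{k\le n}\big(\Var g(Z_k^\up)+k^{-2}\big)\le C\log n.
\]
With this bound in place of Lemma~\ref{lem:normal}, and $0$ in place of $W_1'$, the proofs above apply unchanged. They yield the convergence proved in~\cite[Thm~2]{Bor}, and also its failure for $p\in[0,\beta_*)\cup\{0\}$.

\end{document}
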